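\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Erd\H{o}s--Nagy flips]{On the number of Erd\H{o}s--Nagy flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flip reflects a pocket of a simple polygon across a side of its convex hull. By the Erd\H{o}s--Nagy theorem, repeated flips make every polygon convex, but their number is not bounded in terms of the number $n$ of vertices. Overmars asked for a pseudopolynomial bound. Let $\rho$ be the ratio of the perimeter to the smallest distance between a vertex and a non-incident edge. We prove that $3n^3\rho^2$ flips suffice if one always flips a deepest pocket. Random and cyclic orders are polynomial as well. In a completely arbitrary order there are at most $(3n\rho^2)^n$ flips, and only $\rho^{O(1)}\log(2/\eps)$ of them have relative depth at least $\eps$. The method comes from the study of pinned billiard balls.
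\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the number of steps in the convexification procedure of Erd\H{o}s and Sz.-Nagy. Earlier work on the procedure is recalled in Section \ref{review}.

\subsection{Pocket flips}
The boundary of a non-convex simple polygon has \emph{pockets}, that is, pieces that leave the boundary of the convex hull and then return to it. A \emph{flip} reflects one pocket in the line through its two ends. The \emph{depth} of the flip is the largest distance from a point of the pocket to that line. A flip produces a simple polygon with the same edge lengths. The Erd\H{o}s--Nagy theorem says that the polygon is convex after finitely many flips, however the pockets are chosen.

Already for quadrilaterals the number of flips is unbounded. Overmars asked whether it can be bounded, preferably by a polynomial, in terms of the number $n$ of vertices and the ratio of the largest to the smallest distance in the polygon; see \cite{DGOT} and \cite[Chap.~5]{DO}.

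Let $L$ be the perimeter of the initial polygon $P$. Let $\ell$ be its \emph{feature size}, the smallest distance between a vertex and an edge not incident to it. Put
\[
\rho=L/\ell, \qquad\text{so that}\qquad n\le \rho\le n\diam(P)/\ell .
\]
Distances between vertices and edges have to be taken into account, because no bound exists in terms of distances between vertices alone (Remark \ref{examples}). Our main result is that pseudopolynomially many flips suffice.

\begin{theorem}\label{main1}
If a deepest pocket is flipped at every step, then $P$ becomes convex after at most $3n^3\rho^2$ flips.
\end{theorem}

A more general form is Theorem \ref{rounds}, which also covers random and cyclic orders. The second result makes no assumption on the order.

\begin{theorem}\label{main2}
In every sequence of flips starting from $P$,
\begin{enumerate}
\item[(i)] there are at most $(3n\rho^2)^n$ flips;
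\item[(ii)] for every $0<\eps\le1$, at most $(100\rho)^{23}\log(100\rho/\eps)$ flips have depth at least $\eps\ell$.
\end{enumerate}
\end{theorem}

Thus the longest sequence is also pseudopolynomial, up to a factor logarithmic in the depth of its shallowest flip. We have not been able to remove that factor. We have not tried to optimize the exponents.

\subsection{Foldings}
A \emph{folding} is the identity on a half-space and the reflection on its complement. Athreya, Burdzy and Duarte \cite{ABD} represented collisions of pinned billiard balls as foldings, performed in an order imposed from outside. Their proof that orbits of foldings are finite borrows from the proof of the Erd\H{o}s--Nagy theorem. They went on to bound the number of collisions by combining three observations. A bounded monotone functional allows only a few large steps. Once all available steps are small, conservation of energy forces one wall to be out of reach for good. The remaining walls are handled by induction.

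We carry this scheme back to polygons. The directions of the edges play the part of velocities. The area of the convex hull is the monotone functional. The energy of a piece of the boundary is the difference between its squared length and its squared chord, which is conserved while its ends stay in place. A sharp vertex plays the part of the wall that is out of reach. This gives Theorem \ref{main1} and Theorem \ref{main2}(i).

Part (ii) needs a further argument. We show that as long as the energy of every piece stays almost constant, flips act on well separated pieces of the boundary, and no piece is flipped twice.

\subsection{Convexification by flips---historical review}\label{review}
Erd\H{o}s \cite{E} proposed to reflect all pockets at once. Sz.-Nagy \cite{N} noticed that this can create self-intersections and treated one pocket at a time. The theorem was rediscovered several times, for example in \cite{BK}; see the surveys \cite{G,T}. Demaine, Gassend, O'Rourke and Toussaint \cite{DGOT} found gaps in several published proofs, including the original one, and gave a complete proof. These arguments pass to a limit polygon and give no estimate.

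Joss and Shannon (see \cite{G}) found quadrilaterals with one short edge that need arbitrarily many flips. Fevens et al.\ \cite{F} found quadrilaterals on which the inverse operation can be repeated forever. For \emph{flipturns}, where a pocket is rotated by $\pi$ instead of being reflected, there are bounds depending only on $n$ \cite{GZ,A}. They rely on the fact that flipturns merely permute the edge vectors, which flips do not. We know of no earlier upper bound on the number of flips in terms of $n$ and $\rho$.

\subsection{Organization of the paper}
Section \ref{fold} defines flips and relates them to foldings. Section \ref{prelim} introduces the energy of an arc and the monotone functional. Section \ref{feature} discusses the feature size. Section \ref{shallow} analyzes shallow flips and is needed only for Theorem \ref{main2}(ii). The main results are proved in Section \ref{count}.

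\section{Flips and foldings}\label{fold}

A \emph{polygon} is a simple closed curve made of $n\ge4$ segments, with vertices $p_1,\dots,p_n$ in counterclockwise order. Indices are taken modulo $n$, and we often refer to a vertex by its index. The turning angle at $p_i$ is $\theta_i\in(-\pi,\pi)$, so $\sum_i\theta_i=2\pi$. We allow $\theta_i=0$, since flips can create such vertices. A vertex is \emph{reflex} if $\theta_i<0$. The convex hull is denoted by $K$.

The \emph{arc} $[a,b]$ is the part of the curve that runs counterclockwise from $p_a$ to $p_b$. Its \emph{ends} are $a$ and $b$, and its other vertices are \emph{inner}. The arc $[a,a]$ goes once around and has $n-1$ inner vertices.

\begin{definition}
An arc $[a,b]$ with $a\ne b$ is a \emph{pocket} if $K$ lies in the closed half-plane to the left of the line directed from $p_a$ to $p_b$, and the arc is not contained in that line. The directed line is the \emph{lid}. A \emph{flip} replaces the pocket by its mirror image in the lid. We say that the flip \emph{covers} the inner vertices of the pocket.

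The \emph{coordinates of the flip} are the positively oriented Cartesian coordinates $(\xi,d)$ in which the lid is the $\xi$-axis. We write $(\xi_i,d_i)$ for the position of $p_i$ before the flip, so all $d_i\ge0$. The \emph{depth} of the flip is the largest $d_i$ over covered vertices.
\end{definition}

Usually one also requires that a pocket meet its lid only at its ends. We call such pockets \emph{minimal}. Allowing the others makes our results independent of conventions about collinear vertices.

We use the following standard facts (see \cite{DGOT}). A flip produces a polygon that encloses the old one, so $K$ grows. A reflex vertex does not lie on $\partial K$, and every vertex not on $\partial K$ is an inner vertex of exactly one minimal pocket. A polygon has no pocket if and only if it is convex.

A \emph{flip sequence} is a finite sequence $P=P(0),P(1),\dots,P(T)$ in which flip number $t$ takes $P(t-1)$ to $P(t)$. Our bounds do not depend on $T$, so we do not need the Erd\H{o}s--Nagy theorem itself. The numbers $L$, $\ell$ and $\rho$ always refer to $P(0)$.

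The next lemma is classical.

\begin{lemma}\label{mono}
A flip has the following effects.
\begin{enumerate}
\item[(i)] No distance between two vertices, or between a vertex and an edge, decreases. If $i$ is covered and $j$ is not, then $|p_i-p_j|^2$ increases by $4d_id_j$.
\item[(ii)] The angles at covered vertices are multiplied by $-1$. At each end of the pocket the angle changes from $\beta+\alpha$ to $\beta-\alpha$, where $\alpha,\beta\ge0$ and $\alpha$ is the angle between the direction of the lid and that of the adjacent edge of the pocket. The other angles do not change.
\end{enumerate}
In particular, every $|\theta_i|$ is non-increasing in time.
\end{lemma}

\begin{proof}
The folding $(\xi,d)\mapsto(\xi,|d|)$ is $1$-Lipschitz and maps the vertices and edges of the new polygon onto the corresponding ones of the old polygon. This proves the first claim in (i). The second is the identity $(d_i+d_j)^2-(d_i-d_j)^2=4d_id_j$.

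A reflection reverses turning angles. At the end $a$, both edges lie in $\{d\ge0\}$. The incoming edge has direction $-\beta\le0$ and the outgoing edge has direction $\alpha\ge0$. Since $p_a\in\partial K$, we have $\theta_a=\alpha+\beta$. The flip replaces $\alpha$ by $-\alpha$. The end $b$ is symmetric.
\end{proof}

By (i), the feature size is at least $\ell$ at all times. In particular, distinct vertices are always at least $\ell$ apart.

\section{Arcs: preliminaries}\label{prelim}

For an arc $J$ of length $\lambda$ whose ends are at distance $c$, define
\[
S(J)=\lambda^2-c^2,\qquad \kappa(J)=\sum|\theta_i|,\qquad \nu(J)=\sum\max(-\theta_i,0),
\]
where the sums run over the inner vertices of $J$. We call $S(J)$ the \emph{energy} of $J$. It is non-increasing in time by Lemma \ref{mono}(i). We have
\begin{equation}\label{energy}
\sqrt{S(J)}\le\lambda\kappa(J)/2 .
\end{equation}
This is trivial if $\kappa(J)\ge2$. Otherwise all edges of $J$ make an angle at most $\kappa(J)/2$ with one direction, so $c\ge\lambda\cos(\kappa(J)/2)$, and \eqref{energy} follows.

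An arc is \emph{pinned} during a time interval if no flip in that interval covers either of its ends. Its ends then stay in place and its energy is conserved. Each flip in the interval is of one of two kinds. Either it covers only inner vertices of the arc, and we say that it is \emph{inside} the arc, or it changes neither the position nor the angle of any inner vertex.

It is convenient to regard the whole polygon as one more arc, with no ends and $n$ inner vertices. This arc is always pinned, and $\kappa$ and $\nu$ are defined for it as above.

\begin{lemma}\label{reflex}
While $J$ is pinned, $\nu(J)$ is non-increasing.
\end{lemma}

\begin{proof}
We have $2\nu(J)=\kappa(J)-\sum\theta_i$, the sum being over inner vertices, and $\kappa(J)$ is non-increasing. A flip inside $J$ changes angles only at vertices of $J$, and it does not increase the angles at the ends of $J$. The sum of all $n$ angles is constant, so the sum over the inner vertices does not decrease. Other flips do not affect the inner angles.
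\end{proof}

\subsection{A monotone functional}
The area of $K$ is non-decreasing. The next lemma compares its increments with the energy of a pinned arc.

\begin{lemma}\label{budget}
The depths of all flips in a flip sequence add up to at most $L^2/(2\pi\ell)$. Suppose further that $J$ is pinned during a time interval, and let $\vartheta$ be the largest $|\theta_j|$ over the inner vertices of $J$ at the end of that interval. Then the depths of the flips inside $J$ during the interval add up to at most
\[
\tfrac{\pi}{4}\,n\rho^2\vartheta\ell .
\]
\end{lemma}

\begin{proof}
With a flip of depth $\delta$ associate the triangle spanned by the ends of the pocket and the new position of its deepest vertex. The triangle has area at least $\ell\delta/2$. It lies in the new hull, on the side of the lid opposite to the old hull. Since the hulls are nested, the triangles of different flips have disjoint interiors.

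The last hull has perimeter at most $L$, hence area at most $L^2/(4\pi)$. This proves the first claim. It also proves the second claim when $J$ is the whole polygon, because then $\vartheta\ge2\pi/n$.

Now let $J=[a,b]$ have length $\lambda$. Throughout the interval, $J$ lies in the fixed convex set $\{x:|x-p_a|+|x-p_b|\le\lambda\}$, an ellipse of area $\pi\lambda\sqrt{S(J)}/4$. So do the triangles of the flips inside $J$. Their depths therefore add up to at most $\pi\lambda\sqrt{S(J)}/(2\ell)$. Applying \eqref{energy} at the end of the interval gives $\sqrt{S(J)}\le\lambda n\vartheta/2$, and $\lambda\le L$.
\end{proof}

\section{Feature size}\label{feature}

The feature size lets us pass between angles and depths.

\begin{lemma}\label{strip}
Suppose that, at some time, an arc $[a,b]$ of length $\lambda$ lies in a strip of width $h$.
\begin{enumerate}
\item[(i)] Every inner vertex satisfies $|\theta_i|\le\pi h/\ell$.
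\item[(ii)] If $h\le\ell/4$, then all edges of the arc, oriented from $a$ to $b$, make an angle at most $\arcsin(h/\ell)$ with the same one of the two directions of the strip. Consequently $a\ne b$ and $S([a,b])\le(\lambda h/\ell)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\theta_i\ne0$. The width of the triangle $p_{i-1}p_ip_{i+1}$ is at most $h$. It equals the altitude to the longest side, and the foot of this altitude lies on that side. If the longest side is an edge of the polygon, the altitude is at least $\ell$. Otherwise the angles of the triangle at $p_{i-1}$ and $p_{i+1}$ are acute and add up to $|\theta_i|$, so the altitude is at least $\ell\sin(|\theta_i|/2)$. In both cases $h\ge\ell|\theta_i|/\pi$.

(ii) Each edge makes an angle at most $\arcsin(h/\ell)$ with one of the two directions. If two consecutive edges were close to opposite directions, the angle between them would be at least $\pi-2\arcsin(1/4)>\pi/4$, contrary to (i). Projecting on the common direction gives $|p_a-p_b|\ge\lambda\sqrt{1-(h/\ell)^2}$.
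\end{proof}

By (i), if a flip of depth $\delta$ covers the vertex $i$, then
\begin{equation}\label{depth}
\delta\ge\ell|\theta_i|/\pi .
\end{equation}

\begin{remark}\label{examples}
Two known families of quadrilaterals show what a bound must depend on. A non-convex quadrilateral has a single pocket, with a single inner vertex, so its flips are forced.

(i) \emph{A power of $\rho$ is necessary.} The example is of the type found by Joss and Shannon. Take $A=(-m,0)$, $B=(0,2)$, $C=(0,1)$ and $D=(m,0)$ with $m\ge3$, so that $\rho\le10m$. The edge $AD$ always realizes the diameter, so only $B$ and $C$ are ever covered. The sum of the interior angles at $A$ and $D$ is initially at most $3/m$, and a flip increases it by at most $2\arcsin(1/m)\le\pi/m$. In convex position this sum is $\kappa(J)$, where $J$ is the arc through $B$ and $C$ with ends $A$ and $D$. This arc has length at most $3m$ and $S(J)\ge4m$, so $\kappa(J)\ge4/(3\sqrt m)$ by \eqref{energy}. Hence at least $(4\sqrt m/3-3)/\pi$ flips are needed.

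(ii) \emph{Distances between vertices are not enough.} The example is close to that of \cite{F}. Take the vertices $(0,0)$, $(2,2w)$, $(1,w/2)$, $(3,0)$ with $w>0$ small. All distances between vertices stay in $[1,5]$. If the quadrilateral lies in a strip of width $h\le1/100$, then every vertex is within $6h$ of the lid, so after the flip it lies in a strip of width $13h$. A convex quadrilateral with sides at least $1$ in a strip of width $1/100$ consists of two arcs whose lengths agree to within one percent. Sides close to $2,1,2,3$ cannot be split in that way. Hence at least $\log_{13}(1/(200w))$ flips are needed.
\end{remark}

\section{Shallow flips}\label{shallow}

In this section we scale so that $\ell=1$ and put $B=100\rho$. Thus $n\le L=B/100$ and $B\ge400$. Fix a flip sequence and a number $0<\eps\le1$, and let
\[
\eta=B^{-19},\qquad \phi=B^{-15}\eps^2 .
\]

The $n(n-1)$ energies $S([a,b])$ with $a\ne b$ and the $n$ numbers $|\theta_i|$ will be called \emph{gauges}. Each of these $n^2$ gauges is non-increasing and at most $B^2$. Let $g_k=B^2(1-\eta)^k$, and let $m$ be the least integer with $g_m\le\phi$. Then $m\le18B^{19}\log(B/\eps)$.

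A flip is \emph{critical} if its depth exceeds $B^{-8}$, or if it takes some gauge from a value greater than $g_k$ to a value at most $g_k$, for some $1\le k\le m$. By Lemma \ref{budget}, the number of critical flips is at most
\begin{equation}\label{critical}
L^2B^8+n^2m\le B^{21}\log(B/\eps).
\end{equation}

A \emph{quiet period} is a maximal string of consecutive non-critical flips, together with the polygons before and after each of them. We fix a quiet period for the rest of the section. It has the following property.
\begin{enumerate}
\item[(Q)] If a gauge exceeds $\phi$ at some time in the period, then the ratio of any two of its values in the period is greater than $1-\eta$.
\end{enumerate}

\begin{definition}
Consider a flip in the period whose depth is $\delta\ge B^{-6}\eps$. Extend its pocket in both directions, vertex by vertex, for as long as the added vertices satisfy $d_i\le B^{-3}\delta$. The resulting arc is the \emph{run} of the flip. Flips of smaller depth have no run.
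\end{definition}

By Lemma \ref{strip}(ii), the polygon does not fit in the strip $0\le d\le\delta$. So the extension stops on both sides, at vertices that are not covered by the flip.

\begin{lemma}\label{run}
Let $R$ be the run of a flip of depth $\delta$.
\begin{enumerate}
\item[(i)] Just before the flip, every edge of $R$ makes an angle at most $2\delta$ with the direction of the lid. In particular, $\xi$ increases by at least $1/2$ along each edge of $R$.
\item[(ii)] At all times in the period, $|\theta_i|\le4\delta$ at the inner vertices of $R$, and $|\theta_i|\ge4B^6\delta$ at its ends.
\item[(iii)] If an end of $R$ is an inner vertex of the run of another flip, of depth $\delta'$, then $\delta\le B^{-6}\delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before the flip, $R$ lies in the strip $0\le d\le\delta$, and the pocket advances in the direction of the lid. So (i) follows from Lemma \ref{strip}(ii). By Lemma \ref{strip}(i), the inner angles at that time are at most $\pi\delta$ in absolute value. Since $\phi\le\delta$, the first half of (ii) follows from (Q).

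Let $a$ be the first vertex of $R$, let $x=a-1$, and let $v$ be a deepest covered vertex. By construction $d_x>B^{-3}\delta$. We claim that
\begin{equation}\label{gap}
d_x>B^7\delta .
\end{equation}
If not, the arc $[x,v]$ lies in a strip of width $B^7\delta\le1/4$, so $S([x,v])\le B^{16}\delta^2$ by Lemma \ref{strip}(ii). By Lemma \ref{mono}(i), the flip decreases this energy by $4d_xd_v>B^{-3}\delta^2$. This amount is at least $\phi$ and at least $\eta S([x,v])$, which contradicts (Q).

By \eqref{gap}, the line through $p_x$ and $p_a$ makes an angle at least $(B^7-1)\delta/L\ge99B^6\delta$ with the lid. With (i) this gives $|\theta_a|\ge98B^6\delta>\phi$ before the flip. The other end is treated in the same way, and (Q) completes the proof of (ii). Part (iii) follows from (ii).
\end{proof}

To describe the shape of an arc, let $i,j,k$ be three of its vertices, in this order, and put $D(i,j,k)=\det(p_j-p_i,\,p_k-p_j)$. In the coordinates of any flip,
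\begin{equation}\label{det}
D(i,j,k)=(\xi_k-\xi_j)\,d_i+(\xi_j-\xi_i)\,d_k-(\xi_k-\xi_i)\,d_j .
\end{equation}
This is the value just before the flip. The value just after it is obtained by changing the sign of $d$ at the covered vertices.

\begin{lemma}\label{shape}
Let $Q$ be the run of a flip of depth $\delta\ge\eps$. Let $s<t$ be times in the period such that none of the flips $s+1,\dots,t$ has a run containing $Q$. Then for any three vertices $i,j,k$ of $Q$, in this order, the values of $D(i,j,k)$ at times $s$ and $t$ differ by at most $B^{-2}\delta$.
\end{lemma}

\begin{proof}
We claim that every inner vertex $w$ of $Q$ satisfies
\begin{equation}\label{angles}
|\theta_w(t)-\theta_w(s)|\le3B^{-5}\delta .
\end{equation}
If $|\theta_w(t)|\le B^{-5}\delta$, then $|\theta_w(s)|\le2B^{-5}\delta$ by (Q), and \eqref{angles} holds.

Suppose that $|\theta_w(t)|>B^{-5}\delta$, so that the same is true at all earlier times. Assume that one of the flips $s+1,\dots,t$ changes the sign of $\theta_w$, and let $\delta'$ be its depth. If it covers $w$, then $|\theta_w|\le\pi\delta'$ by \eqref{depth}. Otherwise $w$ is an end of its pocket and $\beta<\alpha$ in Lemma \ref{mono}(ii). Then, by Lemma \ref{strip}(ii), $|\theta_w|\le2\alpha\le2\arcsin\delta'\le\pi\delta'$. In both cases $\delta'>B^{-6}\delta\ge B^{-6}\eps$.

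Hence this flip has a run $R'$, which contains $w$. By assumption $R'$ does not contain $Q$, so an end of $R'$ is an inner vertex of $Q$. Lemma \ref{run}(iii) gives $\delta'\le B^{-6}\delta$, a contradiction. Thus $\theta_w$ keeps its sign. By (Q) and Lemma \ref{run}(ii) it changes by at most $4\eta\delta$, which proves \eqref{angles}.

By bilinearity, $D(i,j,k)$ is the sum of the terms $|e|\,|e'|\sin\psi(e,e')$ over edges $e$ of $[i,j]$ and $e'$ of $[j,k]$. Here $\psi(e,e')$ is the sum of the turning angles between $e$ and $e'$. So $D(i,j,k)$ changes by at most $3nL^2B^{-5}\delta\le B^{-2}\delta$.
\end{proof}

\begin{lemma}\label{once}
Two flips of depth at least $\eps$ in the same quiet period cannot have the same run.
\end{lemma}

\begin{proof}
Suppose that flips $F_1$ and $F_2$, in this order, have depth at least $\eps$ and the same run $R$. We consider only the flips from $F_1$ to $F_2$, inclusive. Among those whose run contains $R$, let $G$ be a deepest one. Let $\delta\ge\eps$ be its depth, $Q=[a,b]$ its run, and $v$ a deepest vertex covered by it. Write $\gamma=B^{-2}\delta$ and note that $LB^{-3}\delta\le\gamma$.

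No flip under consideration has a run strictly containing $Q$, since by Lemma \ref{run}(iii) it would be deeper than $G$.

\smallskip
\emph{Step 1. $G$ is the only flip with run $Q$.}
In the coordinates of $G$ we have $0\le d_a,d_b\le B^{-3}\delta$ and $\xi_b-\xi_a\ge1$. By \eqref{det},
\[
D(a,v,b)\le-\delta/2\ \text{ just before }G,\qquad D(a,v,b)\ge\delta\ \text{ just after }G.
\]
Let $G'$ be another flip with run $Q$. Its depth is at most $\delta$. In its coordinates, $0\le d_a,d_b\le B^{-3}\delta$. The second coordinate of $p_v$ is non-negative before $G'$, and it is at most $B^{-3}\delta$ after $G'$, whether or not $G'$ covers $v$. So
\[
D(a,v,b)\le\gamma\ \text{ just before }G',\qquad D(a,v,b)\ge-\gamma\ \text{ just after }G'.
\]
If such a $G'$ exists, we may take it to be the first one after $G$ or the last one before $G$. In either case $D(a,v,b)$ changes by more than $\gamma$ between the two flips. This contradicts Lemma \ref{shape}.

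\smallskip
It follows that $Q\ne R$, and that $G$ occurs strictly between $F_1$ and $F_2$. Lemma \ref{shape} applies from just before $F_1$ to just before $G$, and from just after $G$ to just before $F_2$. Let $u$ be an end of $R$ that is an inner vertex of $Q$.

\smallskip
\emph{Step 2. Just before $F_1$, and just before $F_2$, any vertices $i,u,k$ of $Q$ in this order satisfy}
\begin{equation}\label{exposed}
D(i,u,k)\ge-\gamma .
\end{equation}
Use the coordinates of $F_1$ or $F_2$, respectively. By Lemma \ref{run}(i), the edges of $R$ make an angle at most $2\delta$ with the lid. By Lemma \ref{run}(ii), the directions of any two edges of $Q$ differ by at most $4n\delta$. Since $\delta\le B^{-8}$, the coordinate $\xi$ increases along $Q$. Also $d_i,d_k\ge0$ and $d_u\le B^{-3}\delta$. So \eqref{det} gives \eqref{exposed}.

\smallskip
\emph{Step 3. The flip $G$ buries $u$.}
By \eqref{exposed} at $F_1$ and Lemma \ref{shape}, $D(a,u,b)\ge-2\gamma$ just before $G$. In the coordinates of $G$, formula \eqref{det} gives $D(a,u,b)\le\gamma-d_u$. Hence $d_u\le3\gamma$, and in particular $u\ne v$.

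Suppose that $u$ precedes $v$ on $Q$. Just after $G$, the second coordinate of $p_v$ is $-\delta$ and that of $p_u$ is at least $-3\gamma$. As $\xi_u-\xi_a\ge1/2$, formula \eqref{det} gives
\[
D(a,u,v)\le\gamma-\delta/2+3L\gamma\le-\delta/4 .
\]
By Lemma \ref{shape}, $D(a,u,v)\le-\delta/4+\gamma<-\gamma$ just before $F_2$. This contradicts \eqref{exposed}. If $v$ precedes $u$, the same argument applies to $D(v,u,b)$.
\end{proof}

\section{Flip number estimates}\label{count}

We begin with arbitrary orders. The main result, Theorem \ref{rounds}, comes after that. Put
\[
W=\frac{\pi^2}{4}\,n\rho^2 .
\]

\begin{lemma}\label{induction}
If an arc $J$ with $k$ inner vertices is pinned during a time interval, then at most $(W+1)^k-1$ flips in that interval are inside $J$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear. Let $j$ be an inner vertex whose absolute angle $\vartheta$ is largest at the end of the interval. If $\vartheta=0$, there are no flips inside $J$, by Lemma \ref{budget}. Otherwise $|\theta_j|\ge\vartheta$ throughout the interval, so by \eqref{depth} each flip that covers $j$ has depth at least $\ell\vartheta/\pi$. By Lemma \ref{budget} there are at most $W$ such flips.

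They divide the interval into at most $W+1$ parts. Cutting $J$ at $j$ gives two arcs, or one if $J$ is the whole polygon, with $k-1$ inner vertices in total. These arcs are pinned during each part. Since $(x^{k_1}-1)+(x^{k_2}-1)\le x^{k_1+k_2}-1$ for $x\ge1$, each part contains at most $(W+1)^{k-1}-1$ flips inside $J$. The total is at most $W+(W+1)\big((W+1)^{k-1}-1\big)=(W+1)^k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For (i), apply Lemma \ref{induction} to the whole polygon and note that $W+1\le3n\rho^2$.

For (ii), use the notation of Section \ref{shallow} and let $N$ be the number of critical flips. There are at most $N+1$ quiet periods. There are at most $n^2$ arcs that can be runs, so by Lemma \ref{once} each period contains at most $n^2$ flips of depth at least $\eps$. By \eqref{critical} and $n\le B/100$, the total is at most $N+(N+1)n^2\le B^{23}\log(B/\eps)$.
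\end{proof}

Let $\mu(t)=\max_i\max(-\theta_i(t),0)$ be the size of the sharpest reflex angle of $P(t)$. A string of consecutive flips $s,s+1,\dots,s'$ is a \emph{round} if one of them has depth at least $\ell\mu(s-1)/\pi$. By \eqref{depth}, some pocket of $P(s-1)$ is that deep unless the polygon is convex. Hence a single flip of a deepest pocket is a round, and the next theorem contains Theorem \ref{main1}.

\begin{theorem}\label{rounds}
A flip sequence contains at most $3n^3\rho^2$ pairwise disjoint rounds.
\end{theorem}

\begin{proof}
Let $P(T)$ be the last polygon and put $\vartheta_j=|\theta_j(T)|$. We attach an arc $J_j$ to each vertex $j$, recursively, starting from the whole polygon. Given an arc $J$ that has inner vertices, choose an inner vertex $j$ with the largest $\vartheta_j$ and set $J_j=J$. Then cut $J$ at $j$ and continue with the pieces.

Let $\tau_j$ be the number of the last flip that covers $j$, with $\tau_j=0$ if there is none. Let $\sigma_j$ be the larger of the values of $\tau$ at the ends of $J_j$, with $\sigma_j=0$ if $J_j$ is the whole polygon. Thus $J_j$ is pinned from time $\sigma_j$ to time $T$.

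For every flip $t$ there is a vertex $j$ such that
\begin{equation}\label{assign}
\text{flip $t$ is inside $J_j$}\qquad\text{and}\qquad \sigma_j<t\le\tau_j .
\end{equation}
To find it, start with the whole polygon. Suppose that we have reached $J_j$, that the flip is inside $J_j$, and that $\sigma_j<t$. If $\tau_j\ge t$, stop. Otherwise the flip does not cover $j$, so it is inside one of the pieces into which $j$ cuts $J_j$. The values of $\tau$ at the ends of this piece are less than $t$, and we pass to it. The arcs shrink, so the search stops.

Now take a family of disjoint rounds. In a round that begins with flip $s$, choose a flip $t$ of depth at least $\ell\mu(s-1)/\pi$, and assign the round to a vertex $j$ satisfying \eqref{assign}. Fix a vertex $j$ to which some round is assigned. Then $\vartheta_j>0$, by Lemma \ref{budget}. At most one round assigned to $j$ has $s\le\sigma_j$, because such a round contains flip number $\sigma_j$.

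Consider a round assigned to $j$ with $s>\sigma_j$. Flip $\tau_j$ covers $j$, so $\theta_j\le-\vartheta_j$ at one of the times $\tau_j-1$ and $\tau_j$. At that time $\nu(J_j)\ge\vartheta_j$. Since $\sigma_j\le s-1\le\tau_j-1$, Lemma \ref{reflex} shows that $\nu(J_j)\ge\vartheta_j$ at time $s-1$ as well. Therefore $\mu(s-1)\ge\vartheta_j/n$, and the chosen flip has depth at least $\ell\vartheta_j/(\pi n)$.

By Lemma \ref{budget}, the depths of the flips inside $J_j$ after time $\sigma_j$ add up to at most $\frac{\pi}{4}n\rho^2\vartheta_j\ell$. So at most $nW$ rounds of this kind are assigned to $j$. Summing over $j$, the family has at most $n(nW+1)\le3n^3\rho^2$ members.
\end{proof}

\begin{corollary}\label{orders}
Each of the following rules makes $P$ convex within the stated number of flips.
\begin{enumerate}
\item[(i)] Flip a deepest pocket, or a pocket containing a sharpest reflex vertex: $3n^3\rho^2$ flips.
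\item[(ii)] Visit the vertices cyclically, and flip the minimal pocket of the visited vertex whenever that vertex is reflex: $3n^4\rho^2$ flips.
\item[(iii)] Flip a uniformly random minimal pocket: $3n^4\rho^2$ flips in expectation.
\end{enumerate}
If the vertices of $P$ lie in $\{0,1,\dots,U\}^2$, then rule (i) uses at most $12n^5U^4$ flips.
\end{corollary}

\begin{proof}
Under (i), every flip is a round, by \eqref{depth}.

A reflex vertex is not an end of any pocket, so it keeps its angle until it is covered. Under (ii), each pass through the vertices therefore covers a vertex that was a sharpest reflex vertex at the start of the pass, unless the polygon was already convex. By \eqref{depth} the pass is a round, and it contains at most $n$ flips.

Under (iii), there are at most $n$ minimal pockets. So each flip, given the past, is a round with probability at least $1/n$. The expected number of flips is thus at most $n$ times the bound of Theorem \ref{rounds}.

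For integer vertices, $\ell\ge1/(\sqrt2\,U)$ and $L\le\sqrt2\,nU$, so $\rho\le2nU^2$.
\end{proof}

\begin{remark}
(i) For fixed $n$, Theorem \ref{main1} gives $O(\rho^2)$ flips, and Remark \ref{examples}(i) shows that a constant multiple of $\sqrt\rho$ may be needed. We do not know the correct exponent.

(ii) It remains open whether the \emph{longest} flip sequence has length polynomial in $\rho$. By Theorem \ref{main2}(ii), a family of counterexamples would have to contain flips of depth less than $\ell\exp(-\rho^{C})$, for every fixed $C$. The difficulty is that a deep flip can end inside a much flatter arc and take energy away from it. Our arguments do not limit how often this can happen, beyond the bound of Lemma \ref{induction}.
\end{remark}

\end{document}
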